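\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Crys}{\mathsf{Crys}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Cinf}{\widehat{C}^*_{\mathrm{inf}}}
\newcommand{\Xinf}{X_{\mathrm{inf}}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\s}{\infty}
\DeclareMathOperator{\Spec}{Spec}
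\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Infinitesimal cohomology of singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the comparison theorem of To\"en and Vezzosi for the tautological infinitesimal derived foliation from smooth affine schemes to all derived Artin stacks over any base, and we lift it to an equivalence between categories of coefficients. We prove that this foliation also computes the cohomology of Grothendieck's underived infinitesimal site for every quasi-excellent scheme over a quasi-excellent ring, with no finite type assumption. We show that this is false for Noetherian schemes, already in dimension one over any field.
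\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

To\"en and Vezzosi attach to a derived scheme $X$ over a simplicial ring $k$ a tautological infinitesimal derived foliation $*_{X/k}$ and its cohomology $\Cinf(*_{X/k},\OO)$. Their comparison theorem \cite[Thm.~3.2]{TV} identifies this complex with the cohomology of the infinitesimal stack $\Xinf$, when $X$ is smooth and affine and $k$ is discrete. This paper studies what becomes of the theorem without these hypotheses. For a singular $X$ there are two questions, because $\Xinf$ can be tested on simplicial rings or, as in Grothendieck's infinitesimal site, on ordinary rings only.

On simplicial rings no hypothesis is needed. For any derived Artin stack $X$ over any $k$, bounded above quasi-coherent complexes on $\Xinf$ are equivalent to bounded above quasi-coherent complexes along $*_{X/k}$, and they have the same cohomology (Theorem \ref{tA}). Here $\Xinf$ is defined by means of nilpotent ideals. This agrees with the definition of \cite{TV} whenever the truncation of $X$ is locally of finite presentation.

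The second question is harder. We prove that
$$\Cinf(*_{X/k},\OO)\simeq R\Gamma((X/k)_{\mathrm{inf}},\OO),$$
where the right hand side is the cohomology of Grothendieck's site, for \emph{every quasi-excellent scheme $X$ over a quasi-excellent ring $k$} (Theorem \ref{tB}). There is no condition on the characteristic or on the morphism $X\to\Spec k$, and coefficients are again allowed. For instance, this applies to any homomorphism between complete Noetherian local rings. One would like the same for all Noetherian schemes, but that statement is false. Over any field we construct a one-dimensional Noetherian domain, with excellent local rings, for which the left hand side has non-zero cohomology in \emph{every negative degree} (Theorem \ref{tC}). Over $\QQ$ these are statements about Hodge-completed derived de Rham cohomology.

For singular $X$, \cite[Cor.~3.4]{TV} compares $\Cinf$ with a completed left Kan extension from smooth algebras, and not with the cohomology of $\Xinf$. The closest earlier result is the theorem of Bhatt \cite{Bh}, which identifies derived and algebraic de Rham cohomology for morphisms of finite type between Noetherian $\QQ$-schemes (see also \cite{Inf}). Antieau extended Bhatt's results on completions to infinitesimal cohomology over an arbitrary base in \cite[\S 7]{A2}, building on \cite{A1}. We claim no novelty for the case of constant coefficients and finite type over a Noetherian ring. In that case the passage from derived to ordinary completions rests on the Artin--Rees lemma in a polynomial algebra presenting $X$. In Theorem \ref{tB} this algebra has in general infinitely many variables. We replace Artin--Rees by a bound on the torsion in the symmetric powers of the cotangent complex, which we obtain from Gabber's weak local uniformization. The formal integrability results of \cite{TV} have been generalized in \cite{BMN,Fu} and are not discussed here.

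Section 1 collects properties of derived adic filtrations that hold without finiteness conditions. In \S 2 we describe the stacks to be compared, and in \S 3 we prove the comparison on simplicial rings. Quasi-excellent schemes are treated in \S 4. The last section contains the counterexample, which uses constructions of Gabber and of Hochster, and a question that we leave open.

\medskip

\textbf{Conventions.} Rings are commutative. Simplicial rings and complexes are considered in their $\s$-categories, and $\pi_i=H^{-i}$. Tensor products, symmetric powers and limits are derived. A morphism of simplicial rings is a \emph{surjection} if it is surjective on $\pi_0$. Polynomial algebras may have infinitely many variables.

\section{Adic towers}

\subsection{The derived adic filtration}

The $\s$-category of surjections of simplicial rings is freely generated under sifted colimits by the \emph{standard} surjections $\ZZ[x,y]\to\ZZ[y]$, where $x$ and $y$ are finite sets of variables (see \cite{Mao}). The $(x)$-adic filtration therefore extends to a functor from surjections $P\to A$ to filtered simplicial rings $(F^n)_{n\geq 0}$, with $F^0=P$ and $F^0/F^1=A$. This functor is left adjoint to $G^\bullet\mapsto(G^0\to G^0/G^1)$, see \cite[\S 2.1]{BMN}. In particular it commutes with base change in $P$. We call
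$$T_n(P\to A):=P/F^n\qquad(n\geq 1)$$
the \emph{adic tower}, and $I=\ker(\pi_0P\to\pi_0A)$ the \emph{ideal} of the surjection. By reduction to the standard case,
\begin{equation}\label{egr}
\pi_0T_n=\pi_0(P)/I^n,\qquad F^n/F^{n+1}\simeq\Sym_A^n(\LL_{A/P}[-1]).
\end{equation}

\subsection{Pro-equivalences}

The arguments of this subsection follow ideas of Quillen \cite{Qu}. Related statements can be found in \cite[\S 3]{Bh}, \cite[\S 7]{A2} and \cite[App.~A]{HL}.

\begin{df}
A tower of complexes $Z=(Z_n)$ is \emph{negligible} if the tower $(\pi_iZ_n)_n$ is pro-zero for all $i$, and \emph{pro-coconnective} if this holds for all $i>0$. A morphism of towers is a \emph{pro-equivalence} if its fiber is negligible.
\end{df}

We say that $Z$ is \emph{bounded} if a single shift makes all the $Z_n$ connective. Consider modules whose homotopy lies in $e$ fixed consecutive degrees. A composite of $e$ morphisms between such modules, each zero on homotopy groups, is null. Thus each truncation $\tau_{\leq d}$ of a bounded negligible tower of modules is a zero pro-object. It follows that the termwise tensor product of such a tower with any bounded tower is negligible. It also follows that a pro-equivalence of bounded towers becomes an isomorphism of pro-objects after each truncation.

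\begin{lem}\label{lneg}
Let $P\to A_1,\dots,P\to A_r$ be surjections, with ideals $I_1,\dots,I_r$ and filtrations $F_1^\bullet,\dots,F_r^\bullet$. Let $M$ be a bounded tower of $P$-modules such that each $\pi_iM_n$ is killed by some power of $I_1\cdots I_r$. Then the tower $M_n\otimes_PF_1^n\otimes_P\dots\otimes_PF_r^n$ is negligible.
\end{lem}

\textit{Proof.} We first show that $A\otimes_PF^n$ is negligible for any surjection $P\to A$. For a standard surjection, $(x)^n$ has a linear resolution, so $\Tor_i^P(A,(x)^n)$ is concentrated in degree $n+i$ with respect to $x$. The transition maps are thus zero on homotopy groups. This remains true with infinitely many variables, and a general surjection is a geometric realization of surjections of this kind. The associated first quadrant spectral sequence gives a filtration of $\pi_d(A\otimes_PF^n)$ with $d+1$ steps, and the transition maps vanish on its graded pieces. So a composite of $d+1$ transition maps is zero on $\pi_d$.

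The transition maps of the tower in the statement factor through those obtained by keeping $M_n$ fixed. We may therefore assume that $M$ is constant, and then that it is truncated. It is now a finite extension of shifts of discrete modules $M'$, each of which is a $\pi_0(A_j)$-module for some $j$. Finally $M'\otimes_PF^n_j\simeq M'\otimes_{A_j}(A_j\otimes_PF_j^n)$ is negligible. \hfill $\Box$

\begin{prop}\label{ptow}
Fix $P$, and write $T(A)$ for $T(P\to A)$. The following morphisms are pro-equivalences.
\begin{enumerate}
\item $T(A)\to T(A')$, for surjections $P\to A\to A'$ such that $\pi_0A\to\pi_0A'$ has nilpotent kernel.
\item $T(A_1)\otimes_PT(A_2)\to T(\pi_0(A_1\otimes_PA_2))$, for two surjections $P\to A_1$ and $P\to A_2$.
\item $T(P/(I_1\cap I_2))\to T(P/I_1)\times_{T(P/(I_1+I_2))}T(P/I_2)$, for $P$ discrete and two ideals $I_1,I_2$.
\end{enumerate}
\end{prop}

\textit{Proof.} Denote the morphism in (1) or (2) by $U\to T'$. By Lemma \ref{lneg} with $r=1$, applied once or twice, both $U\to U\otimes_PT'$ and $T'\to U\otimes_PT'$ are pro-equivalences. The multiplication $U\otimes_PT'\to T'$ is a retraction of the latter, so it is one too. Hence so is $U\to T'$.

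Let $Z$ be the fiber of the morphism in (3), and write $T^1,T^2,T^\cap,T^+$ for the four towers. The morphism $T^\cap\otimes T^1\to T^1\otimes T^1$ is a pro-equivalence, as both sides receive one from $T^1$. So is $T^2\otimes T^1\to T^+\otimes T^1$, as both sides map to $T^+$ by pro-equivalences, by (2). Thus $Z\otimes T^1$ is negligible, and so is $Z\otimes T^2$ by symmetry. Therefore $Z_n\otimes F_1^n\otimes F_2^n\to Z_n$ is a pro-equivalence. Its source is negligible by Lemma \ref{lneg}. \hfill $\Box$

\begin{lem}\label{lrep}
Let $P\to A$ be a surjection with ideal $I$, and let $R$ be a truncated simplicial $P$-algebra. The space $\colim_n\Map_P(T_n,R)$ is contractible if $I\pi_0(R)$ is nilpotent, and is empty otherwise.
\end{lem}

\textit{Proof.} The second assertion follows from \eqref{egr}. Suppose that $I\pi_0(R)$ is nilpotent and that $R$ is $d$-truncated. By Lemma \ref{lneg}, $R\to R\otimes_PT_n$ is a pro-equivalence. For an $R$-algebra $B$, the bar resolution gives
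$$\Map_{R\text{-alg}}(B,R)\simeq\Tot\Map_{R\text{-mod}}(\Sym_R^{\circ\bullet}(B),R).$$
Each term on the right is a $d$-truncated space and is a functor of the module $\tau_{\leq d}B$. Totalizations of $d$-truncated spaces commute with filtered colimits. Hence $\colim_n\Map_{R\text{-alg}}(R\otimes_PT_n,R)\simeq\Map_{R\text{-alg}}(R,R)\simeq *$. \hfill $\Box$

\section{The tautological foliation and the infinitesimal stack}

Let $X$ be a derived Artin stack over a simplicial ring $k$. For a functor $Y$ from simplicial $k$-algebras to spaces, $\QCoh(Y)$ is the limit of the $\s$-categories $\Mod_R$ over all points $\Spec R\to Y$. It is unchanged by sheafification. An object is \emph{connective} if all its values are, and $C^*(Y,-)$ denotes global sections.

\begin{df}\label{dinf}
The \emph{infinitesimal stack} of $X$ is the functor
$$\Xinf(R):=\colim_JX(\pi_0(R)/J),$$
where $J$ runs over the nilpotent ideals of $\pi_0(R)$. If $k$ is discrete, the $\s$-category of \emph{crystals} $\Crys(X/k)$ is the limit of $\Mod_R$ over the points $\Spec R\to\Xinf$ with $R$ discrete.
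\end{df}

This definition of $\Xinf$ is that of \cite[Def.~18.2.1.1]{SAG}. If the truncation of $X$ is locally of finite presentation over $\pi_0(k)$, then $\Xinf(R)\simeq X(\pi_0(R)_{red})$, which is the definition used in \cite{TV}.

Put $G_0=\Omega_0\Ga$ and $\cH_\pi=\Gm\ltimes G_0$. The foliation $*_{X/k}$ of \cite[\S 2]{TV} is the mapping stack $\cL_\pi^{gr}(X/k)$ from $G_0$ to $X$, seen as the $\cH_\pi$-stack coinduced from the trivial $\Gm$-action on $X$. This makes sense whether or not $\LL_{X/k}$ is perfect. We set
$$X_\pi:=[\cL_\pi^{gr}(X/k)/\cH_\pi],\qquad X_{gr}:=[\cL_\pi^{gr}(X/k)/\Gm],$$
and let $p:X_{gr}\to X$ be the projection. The following is \cite[Def.~3.1]{TV} for the foliation $*_{X/k}$, with a notion of connectivity added.

\begin{df}
The $\s$-category $\QCoh^*(X/k)$ is the full sub-$\s$-category of those $E\in\QCoh(X_\pi)$ whose restriction to $X_{gr}$ is of the form $p^*E_0$. Such an $E$ is \emph{connective} if $E_0$ is, and $\Cinf(*_{X/k},E):=C^*(X_\pi,E)$.
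\end{df}

It is convenient to describe $X_\pi$ by its points. An $R$-point of $\Theta=[\mathbb{A}^1/\Gm]$ is a line bundle $L$ with a morphism $t:L\to R$. Its derived zero locus is denoted by $\Spec(R/t)$. The automorphism group of the origin is $\cH_\pi$, so $B\cH_\pi$ is the substack of $\Theta$ on which $\pi_0(t)=0$. Let $D\to\Theta$ be the Weil restriction of $X\times B\Gm$ along $B\Gm\to\Theta$. Its fiber over $(R,t)$ is $X(R/t)$. This is the deformation to the normal bundle of \cite{HKR}. Coinduction is Weil restriction along $B\Gm\to B\cH_\pi$, and thus
$$X_\pi\simeq D\times_\Theta B\cH_\pi,\qquad X_{gr}\simeq D\times_\Theta B\Gm.$$
Over $B\cH_\pi$ we have $\pi_0(R/t)=\pi_0(R)$. The maps $X(R/t)\to X(\pi_0R)$ define the morphism
$$q_X:X_\pi\longrightarrow\Xinf$$
of \cite[\S 3]{TV}. Its restriction to $X_{gr}$ factors through $p$. So $q_X^*$ takes values in $\QCoh^*(X/k)$ and preserves connective objects.

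For $E\in\QCoh(X_\pi)$, let $E/t^n$ be the cofiber of $L^n\otimes E\to E$. Since $t$ is null on every affine derived scheme over $X_\pi$, we have
\begin{equation}\label{ecomp}
C^*(X_\pi,E)\simeq\lim_nC^*(X_\pi,E/t^n).
\end{equation}
The successive fibers of this tower are the complexes $C^*(X_{gr},L^n\otimes E)$, $n\geq 0$.

A \emph{presentation} of a simplicial $k$-algebra $A$ is a surjection $P\to A$ from a polynomial $k$-algebra. It gives a cosimplicial presentation $P^{(s)}=P^{\otimes_k(s+1)}\to A$.

\begin{lem}\label{ldesc}
Let $Y(X/k)$ be one of $\Xinf$, $X_\pi$ and $X_{gr}$.
\begin{enumerate}
\item $X\mapsto\QCoh(Y(X/k))$ satisfies descent for smooth coverings.
\item If $X=\Spec A$ and $P\to A$ is a presentation, then
$$\QCoh(Y(X/k))\simeq\Tot\QCoh(Y(X/P^{(\bullet)})).$$
\end{enumerate}
The same holds for connective objects, and for $\Crys$ when $k$ is discrete.
\end{lem}

\textit{Proof.} The fiber of $Y$ over $R$, or over $(R,t)$, is a filtered colimit of spaces $X(\overline{R})$, with $\overline{R}=\pi_0(R)/J$ or $\overline{R}=R/t$. So $Y$ preserves fiber products. As $R$ and $\overline{R}$ have the same \'etale site, $Y$ sends smooth coverings to families that are locally surjective for the \'etale topology. This gives (1).

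For (2), the fiber of $Y(X/P)\to Y(X/k)$ at a point $A\to\overline{R}$ is the space of lifts of $P\to\overline{R}$ to $R$ (for $\Xinf$, take the colimit over $J$). It is non-empty because $P$ is polynomial. The corresponding fiber for $P^{(s)}$ is its $(s+1)$-th power. Thus $Y(X/P^{(\bullet)})$ is the nerve of an epimorphism of functors. Both arguments also apply to functors on discrete rings. \hfill $\Box$

\medskip

For an ordinary affine scheme $X$ over a discrete $k$, the lemma computes the global sections of $\OO\in\Crys(X/k)$ by the \v{C}ech--Alexander complex $\lim_nP^{(\bullet)}/I_\bullet^n$, where $I_s=\ker(P^{(s)}\to A)$. This complex also computes the cohomology of the infinitesimal site \cite[\S 5]{Gr}. By Zariski descent, these global sections are $R\Gamma((X/k)_{\mathrm{inf}},\OO)$ for every scheme $X$.

Suppose now that the structural morphism is a surjection $P\to A$, with $X=\Spec A$. Let $\cR=\bigoplus_{n\in\ZZ}F^nt^{-n}$ be the Rees algebra of the adic filtration, where $F^n=P$ for $n\leq 0$. Then
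\begin{equation}\label{erees}
D\simeq[\Spec(\cR)/\Gm],\qquad X_{gr}\simeq\Big[\Spec\Big(\bigoplus_{n\geq 0}F^n/F^{n+1}\Big)/\Gm\Big],
\end{equation}
see \cite[\S 3]{HKR} and \cite[\S 4.3]{GH}. Indeed, as stacks over $\Theta$, both sides of the first formula send sifted colimits of surjections to limits. For a standard surjection, a null-homotopy of $x_i$ in $R/t$ is the same as a factorization $x_i=tv_i$, and $\cR=\ZZ[t,v,y]$.

The weight zero part of $\bigoplus F^n/F^{n+1}$ is $A$, so $p^*$ is fully faithful in this case. By Lemma \ref{ldesc} it is fully faithful for all $X/k$. Consequently
$$\QCoh^*(X/k)\simeq\QCoh(X_\pi)\times_{\QCoh(X_{gr})}\QCoh(X).$$
This $\s$-category is therefore stable under colimits in $\QCoh(X_\pi)$, and both descent statements of Lemma \ref{ldesc} hold for it and for its connective part.

\section{The comparison theorem}

We write $\cC^{\cn}$ for the connective objects of one of the above $\s$-categories $\cC$, and $\cC^-=\bigcup_d\cC^{\cn}[-d]$ for the (cohomologically) bounded above objects.

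\begin{thm}\label{tA}
Let $X$ be any derived Artin stack over any simplicial ring $k$. Then
$$q_X^*:\QCoh(\Xinf)^-\longrightarrow\QCoh^*(X/k)^-$$
is an equivalence, which identifies the connective objects. In particular, for every $E\in\QCoh(\Xinf)^-$,
$$C^*(\Xinf,E)\simeq\Cinf(*_{X/k},q_X^*E).$$
\end{thm}

\textit{Proof.} It is enough to obtain an equivalence on connective objects. By smooth descent we may assume that $X=\Spec A$. By descent along a presentation we may then assume that the structural morphism is a surjection $P\to A$.

We use a criterion based on cell decompositions. Let $\cC$ be a stable $\s$-category with colimits. Let $\cC^{\cn}$ be a full sub-$\s$-category, stable under colimits, with $\bigcap_d\cC^{\cn}[d]=0$. Let $\OO\in\cC^{\cn}$, and let $\Gamma(E)$ be the mapping spectrum from $\OO$ to $E$. We call these data \emph{cellular} if, for every $E\in\cC^{\cn}$, the spectrum $\Gamma(E)$ is connective and there is a morphism $\OO^{\oplus S}\to E$, for some set $S$, with cofiber in $\cC^{\cn}[1]$.

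\begin{lem}\label{lcell}
Let $\Phi:\cC\to\cD$ be an $\s$-functor between cellular $\s$-categories which preserves colimits, connective objects and $\OO$. Suppose that $\Gamma(E)\to\Gamma(\Phi E)$ is an equivalence for $E=\OO^{\oplus S}$ and every set $S$. Then $\Phi$ induces equivalences $\cC^{\cn}\simeq\cD^{\cn}$ and $\cC^-\simeq\cD^-$.
\end{lem}

\textit{Proof of the lemma.} For a connective $E$ we construct inductively $0=E_{-1}\to E_0\to E_1\to\dots\to E$, with $E_d/E_{d-1}\simeq\OO^{\oplus S_d}[d]$ and $E/E_d\in\cC^{\cn}[d+1]$. Then $E\simeq\colim E_d$. By assumption $\Gamma(E_d)\simeq\Gamma(\Phi E_d)$, while $\Gamma(E/E_d)$ and $\Gamma(\Phi(E/E_d))$ are $(d+1)$-connective. Letting $d$ grow gives $\Gamma(E)\simeq\Gamma(\Phi E)$. Every object of $\cC^-$ is built from shifts of $\OO$ by colimits, so $\Phi$ is fully faithful on $\cC^-$. Finally, a connective object of $\cD$ has a decomposition of the same kind, and its attaching maps lift to $\cC$ one after another by full faithfulness. \hfill $\Box$

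\medskip

We check that $\QCoh(\Xinf)$ is cellular. The functor $\Xinf$ is the subfunctor of $\Spec P$ formed by those $R$ for which $I\pi_0(R)$ is nilpotent. By Lemma \ref{lrep} it agrees with $\colim_n\Spec T_n$ on truncated rings. Now $\Mod_R^{\cn}\simeq\lim_d\Mod^{\cn}_{\tau_{\leq d}R}$ for any $R$ \cite[Prop.~19.2.1.5]{SAG}. In other words $R\mapsto\Mod_R^{\cn}$ is right Kan extended from truncated rings, so $\QCoh(Y)^{\cn}$ depends only on the values of $Y$ on such rings. We get
\begin{equation}\label{elim}
\QCoh(\Xinf)^{\cn}\simeq\lim_n\Mod_{T_n}^{\cn}.
\end{equation}
For an object $E=(E_n)$ of the right hand side, the fibers of $E_{n+1}\to E_n$ are connective. Thus $\Gamma(E)=\lim E_n$ is connective and $\pi_0\Gamma(E)\to\pi_0E_1$ is surjective. Lifting generators of $\pi_0E_1$ gives a morphism $\OO^{\oplus S}\to E$. It is surjective on every $\pi_0E_n$, because $I$ is nilpotent in $\pi_0T_n$. This proves cellularity.

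Next let $E\in\QCoh^*(X/P)$ be connective. By \eqref{ecomp} and \eqref{erees}, $\Gamma(E)$ is the limit of a tower which starts with $E_0$ and has connective fibers $(F^n/F^{n+1})\otimes_AE_0$. Again $\Gamma(E)$ is connective, and generators of $\pi_0E_0$ lift to sections of $E$. Moreover $E_0\simeq 0$ implies $E\simeq 0$, as $X_{gr}\to X_\pi$ is an epimorphism. So $\QCoh^*(X/P)$ is cellular.

It remains to compare the sections of $E=\OO^{\oplus S}$. Let $D_n=[\Spec(\cR/t^n)/\Gm]$ and $X_{\pi,n}=X_\pi\times_DD_n$. The weight zero part of $\cR/t^n$ is $T_n$, which gives morphisms
$$X_{\pi,n}\longrightarrow D_n\longrightarrow\Spec T_n\longrightarrow\Xinf.$$
Their composite is the restriction of $q_X$, compatibly in $n$, because $\Xinf\to\Spec P$ is a monomorphism. By \eqref{ecomp}, the comparison morphism is therefore the composite
$$C^*(\Xinf,E)\to\lim_nT_n^{\oplus S}\to\lim_nC^*(D_n,E)\to\lim_nC^*(X_{\pi,n},E).$$
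The first arrow is an equivalence by \eqref{elim}. The second is one because sections on $D_n$ are computed by taking weight zero. For each $n$, the two sides of the third arrow have finite $t$-adic filtrations with the same graded pieces $C^*(X_{gr},L^j\otimes E)$, $0\leq j<n$. So it is an equivalence too, and Lemma \ref{lcell} applies. \hfill $\Box$

\begin{cor}
Let $X$ be a derived Artin stack over a simplicial ring $k$, whose truncation is locally of finite presentation over $\pi_0(k)$. Then, with the definitions of \cite{TV}, the morphism
$$\phi_X:C^*(\Xinf,\OO)\longrightarrow\Cinf(*_{X/k},\OO)$$
of \cite[Thm.~3.2]{TV} is an equivalence.
\end{cor}

\begin{rmk}
Boundedness cannot be omitted from the theorem. Take $k=\QQ[u]$ with $u$ in homotopical degree $2$, and $X=\Spec\QQ$. Then $\Xinf=\Spec k$, and $q_X^*$ kills $k[u^{-1}]$.

Finite presentation cannot be weakened to finite type in the corollary. Take $k=\QQ[x^{1/2^\s}]$, and let $X=\Spec\QQ$ be the origin. Then $\LL_{X/k}\simeq 0$ and $\Cinf(*_{X/k},\OO)\simeq\QQ$, whereas the functions on $R\mapsto X(\pi_0(R)_{red})$ form the $x$-adic completion of $k$. This is why Definition \ref{dinf} uses nilpotent ideals.
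\end{rmk}

\section{Quasi-excellent schemes}

In this section $k$ is an ordinary Noetherian ring. An ordinary $k$-algebra $A$ is called \emph{admissible} if it is of finite type, or if $k$ and $A$ are both quasi-excellent. In that case $A/\fp$ is admissible over $k/(\fp\cap k)$ for every prime $\fp$ of $A$.

\subsection{Torsion in the cotangent complex}

\begin{df}
Let $B$ be a domain. A connective $B$-module $N$ has \emph{property $(U_a)$} if, for every $i>a$, some non-zero element of $B$ kills $\pi_i(N\otimes_BM)$ for all discrete $B$-modules $M$.
\end{df}

This property is stable under extensions, and under base change along injections of domains. It holds if $N$ is a complex of finite free modules whose homology in degrees $>a$ is torsion. Indeed, over the fraction field the identity of $N_i$ is then of the form $dh+hd$, and we can clear denominators. The cotangent complex of a field extension lives in homotopical degrees $0$ and $1$. Hence $\LL_{B'/B}$ has property $(U_1)$ for every injection of finite type $B\subset B'$ of Noetherian domains.

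\begin{lem}\label{lsym}
If $N$ has property $(U_0)$, then for all $i\geq 1$ and $j\geq 0$ the module $\pi_i\Sym^j_B(N)$ is killed by a non-zero element of $B$.
\end{lem}

\textit{Proof.} Let $N_0=\pi_0N$. As $\Tor_1^B(N_0,M)$ is a quotient of $\pi_1(N\otimes_BM)$, some $b\neq 0$ kills it for all $M$. We claim that, for any morphism $\varphi:W\to N_0$ with $W$ discrete and finitely presented, $b\varphi$ factors through a finite free module. Write $W$ as the cokernel of the transpose of a matrix $\rho:B^r\to B^s$. Then $\varphi$ is an element of $\ker(N_0^r\to N_0^s)$. The quotient of this kernel by the submodule generated by the elements $v\otimes n$, with $v\in\ker\rho$ and $n\in N_0$, is $\Tor^B_1(\operatorname{coker}\rho,N_0)$. So $b\varphi$ is a finite sum of such elements. As $\ker\rho=\operatorname{Hom}(W,B)$, the claim follows.

Every class in $\pi_i\Sym^j(N_0)$ comes from some such $W$. Moreover $\Sym^j(b\varphi)=b^j\Sym^j(\varphi)$, and symmetric powers of free modules are discrete. Therefore $b^j$ kills $\pi_i\Sym^j(N_0)$.

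We may replace $N$ by $\tau_{\leq i}N$ without changing $\pi_i\Sym^j(N)$. The modules $\pi_1N,\dots,\pi_iN$ have non-zero annihilators, so some $c\neq 0$ acts on $\tau_{\geq 1}N$ by a null morphism. Multiplication by $c$ on $N$ then factors through $N_0$, and $(bc)^j$ kills $\pi_i\Sym^j(N)$. \hfill $\Box$

\medskip

The next lemma is well known (compare \cite{Av}). We recall its proof, since no finiteness is assumed.

\begin{lem}\label{lreg}
If $k'\to A'$ is a homomorphism of regular rings, then $\pi_i(\LL_{A'/k'}\otimes_{A'}M)=0$ for all $i\geq 2$ and all discrete $M$.
\end{lem}

\textit{Proof.} Let $\kappa$ be the residue field of a prime of $A'$. By regularity, $\LL_{\kappa/A'}$ lives in degree $1$ and $\LL_{\kappa/k'}$ in degrees $0$ and $1$. This gives the result for $M=\kappa$. If the lemma fails, it fails for a finitely generated $M$, and so for $M=A'/\fp$ with $\fp$ prime. Choose $\fp$ maximal among such primes. For $x\notin\fp$ the lemma holds for $A'/(\fp,x)$, so $x$ acts bijectively on $\pi_i(\LL_{A'/k'}\otimes A'/\fp)$ for $i\geq 2$. This module is then equal to its localization at $\fp$, which is zero. This is a contradiction. \hfill $\Box$

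\medskip

An \emph{alteration} is a proper, surjective, generically finite morphism of integral Noetherian schemes. We use Gabber's weak local uniformization in the following form, which is \cite[Exp.~VII, Thm.~1.1]{ILO} combined with the description of coverings in \cite[Exp.~II, Thm.~3.2.1]{ILO}.

\begin{thm}[Gabber]\label{tG}
Every integral quasi-excellent Noetherian scheme $S$ has an alteration $Y\to S$ with the following property. Each point of $Y$ has an open neighborhood whose morphism to $S$ factors through a regular integral scheme that is of finite type, dominant and generically finite over $S$.
\end{thm}

\begin{prop}\label{ptors}
Let $k\subset A$ be domains, with $A$ admissible, and let $P\to A$ be a presentation. For all $i\geq 1$ and $j\geq 0$, the module $\pi_i\Sym_A^j(\LL_{A/P}[-1])$ is killed by a non-zero element of $A$.
\end{prop}

\textit{Proof.} The connective module $N=\LL_{A/P}[-1]$ is the fiber of a morphism from a free module to $\LL_{A/k}$. So, for a domain $B\supset A$, the module $N\otimes_AB$ has property $(U_0)$ as soon as $\LL_{A/k}\otimes_AB$ has property $(U_1)$. If $A$ is of finite type this holds with $B=A$, and Lemma \ref{lsym} concludes.

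Assume that $k$ and $A$ are quasi-excellent. Let $Y_0\to\Spec k$ be given by Theorem \ref{tG}. Let $Y_1$ be a reduced irreducible component of the ordinary fiber product $Y_0\times_{\Spec k}\Spec A$ which dominates $\Spec A$. Let $Y\to Y_1$ be given by Theorem \ref{tG} again. Then $Y\to\Spec A$ is an alteration. By shrinking the neighborhoods in the theorem, we cover $Y$ by finitely many non-empty affine opens $\Spec B$, each of which fits in a commutative diagram
$$\begin{array}{ccccc}
k&\longrightarrow&A&&\\
\downarrow&&\downarrow&&\\
k'&\longrightarrow&A'&\longrightarrow&B.
\end{array}$$
Here $k'$ and $A'$ are regular domains, and the vertical arrows are injective, algebraic and of finite type. A non-zero ideal in an algebraic extension of domains meets the smaller ring non-trivially. Hence all the arrows are injective.

The complexes $\LL_{k'/k}\otimes_{k'}A'$ and $\LL_{A'/A}$ have property $(U_1)$, and so does $\LL_{A'/k'}$ by Lemma \ref{lreg}. The transitivity triangles give $(U_1)$ first for $\LL_{A'/k}$, and then for $\LL_{A/k}\otimes_AA'$, which is the fiber of $\LL_{A'/k}\to\LL_{A'/A}$. So $\LL_{A/k}\otimes_AB$ has property $(U_1)$. The same is true for the rings of functions on the intersections of our affine opens.

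Put $G=\Sym_A^j(N)$. For each of these finitely many rings $B$ and each $i\geq 1$, Lemma \ref{lsym} shows that $\pi_i(G\otimes_AB)$ is killed by a non-zero element of $B$, and hence by a non-zero element of $A$. The finite \v{C}ech spectral sequence gives the same conclusion for $\pi_i(G\otimes_AR\Gamma(Y,\OO))$, $i\geq 1$.

Finally, $R\Gamma(Y,\OO)$ is bounded with finitely generated cohomology, and the unit $A\to R\Gamma(Y,\OO)$ splits over the fraction field of $A$. So there is a morphism $R\Gamma(Y,\OO)\to A$ whose composite with the unit is multiplication by some $a\neq 0$. Thus multiplication by $a$ on $\pi_iG$ factors through $\pi_i(G\otimes_AR\Gamma(Y,\OO))$. \hfill $\Box$

\subsection{Comparison with the infinitesimal site}

The following statement is our substitute for the Artin--Rees lemma.

\begin{prop}\label{pAR}
If $A$ is an admissible $k$-algebra and $P\to A$ is any presentation, the tower $T(P\to A)$ is pro-coconnective.
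\end{prop}

\textit{Proof.} For an ideal $I$ of $P$ containing the kernel of $P\to A$, write $T(I)=T(P\to P/I)$. We prove that $M\otimes_kT(I)$ is pro-coconnective for all such $I$ and all finitely generated discrete $k$-modules $M$. As $A$ is Noetherian, we may assume this for all ideals strictly containing $I$. We may also assume that $I\neq P$.

If $I$ is not prime, choose $a,b\notin I$ with $ab\in I$, and put $I_1=I+(a)$ and $I_2=I+(b)$. Then $(I_1\cap I_2)^2\subset I$. By Proposition \ref{ptow}(1) and (3), $T(I)$ is pro-equivalent to $T(I_1)\times_{T(I_1+I_2)}T(I_2)$. The induction hypothesis gives the result.

Let now $I$ be prime, and $\fq=I\cap k$. The class of modules $M$ for which the result holds is stable under extensions. By Noetherian induction on $k$, it is enough to treat $M=k/\fr$ with $\fr$ prime, assuming the result for all proper quotients of $k/\fr$. Put $P'=P/\fr P\simeq k/\fr\otimes_kP$. By base change and Proposition \ref{ptow}(1), for every ideal $I'$ of $P$ we have a pro-equivalence
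\begin{equation}\label{ebc}
k/\fr\otimes_kT(I')\longrightarrow T(P'\to P/(I'+\fr P)).
\end{equation}
For a module $Z$ and a scalar $g$, we write $Z/g$ for the cofiber of $g:Z\to Z$. If $g$ kills $\pi_iZ$, then $\pi_iZ\to\pi_i(Z/g)$ is injective. There are three cases.

\emph{The case $\fr\not\subset\fq$.} By \eqref{ebc} we can replace $I$ by the strictly larger ideal $I+\fr P$.

\emph{The case $\fr\subsetneq\fq$.} Choose $g\in\fq\setminus\fr$, put $Z=k/\fr\otimes_kT(I)$, and fix $i\geq 1$ and $n$. The element $g^n$ is zero in $\pi_0T_n(I)$, so $\pi_iZ_n$ injects in $\pi_i(Z_n/g^n)$. The tower
$$m\mapsto Z_m/g^n\simeq k/(\fr,g^n)\otimes_kT_m(I)$$
is pro-coconnective by the induction on $k$. For large $m$ the map $\pi_iZ_m\to\pi_i(Z_n/g^n)$ is thus zero, and so is $\pi_iZ_m\to\pi_iZ_n$.

\emph{The case $\fr=\fq$.} By \eqref{ebc} it is enough to treat $Z=T(P'\to P/I)$. Fix $i\geq 1$ and $n$. By \eqref{egr} and Proposition \ref{ptors}, applied to $k/\fq\subset P/I$, some $f\in P\setminus I$ kills $\pi_iZ_n$. So $\pi_iZ_n$ injects in $\pi_i(Z_n/f^n)$. By Proposition \ref{ptow}(2), the tower
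$$m\mapsto Z_m/f^m\simeq Z_m\otimes_{P'}T_m(P'\to P'/f)$$
is pro-equivalent to $T(P'\to P/(I+(f)))$. The latter is pro-coconnective, by \eqref{ebc} and the induction on $I$. For large $m$ the map $\pi_i(Z_m/f^m)\to\pi_i(Z_n/f^n)$ is thus zero, and again so is $\pi_iZ_m\to\pi_iZ_n$. \hfill $\Box$

\begin{thm}\label{tB}
Let $k$ be a Noetherian ring and $X$ a $k$-scheme. Assume that $k$ and $X$ are quasi-excellent, or that $X$ is locally of finite type. Then the natural $\s$-functors
$$\QCoh^*(X/k)^-\longleftarrow\QCoh(\Xinf)^-\longrightarrow\Crys(X/k)^-$$
are equivalences. In particular they preserve cohomology, and
$$\Cinf(*_{X/k},\OO)\simeq R\Gamma((X/k)_{\mathrm{inf}},\OO).$$
\end{thm}

\textit{Proof.} The left arrow is Theorem \ref{tA}. For the right arrow, Lemma \ref{ldesc} reduces us to $X=\Spec A$ over the base $P$, where $P\to A$ is a presentation of an admissible $k$-algebra, with kernel $I$. On discrete $P$-algebras, $\Xinf=\colim_n\Spec P/I^n$. So $\Crys(X/P)=\lim_n\Mod_{P/I^n}$, which is cellular by the argument following \eqref{elim}. By Proposition \ref{pAR}, the tower $(\tau_{\geq 1}T_n)^{\oplus S}$ is negligible for every set $S$, so its limit is zero. Hence
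$$\lim_nT_n^{\oplus S}\simeq\lim_n(P/I^n)^{\oplus S},$$
and Lemma \ref{lcell} applies. \hfill $\Box$

\begin{rmk}
Over $\QQ$, the tower $T_n(P\to A)$ is the tower of Hodge truncations of the derived de Rham complex of $A$ over $P$. These truncations also satisfy descent along presentations (see \cite[\S 2 and Ex.~4.5]{Bh}, and \cite{A1}). So $\Cinf(*_{X/k},\OO)$ is Hodge-completed derived de Rham cohomology. Theorem \ref{tB} thus removes the finite type hypothesis from Bhatt's comparison in the quasi-excellent case.
\end{rmk}

\section{A Noetherian counterexample}

In this section $k$ is an arbitrary field. Our aim is the following result.

\begin{thm}\label{tC}
There is a one-dimensional Noetherian domain $A$ over $k$, whose local rings are essentially of finite type over fields, such that $X=\Spec A$ satisfies
$$H^{-j}(\Cinf(*_{X/k},\OO))\neq 0\qquad\text{for all }j\geq 1.$$
In particular $\Cinf(*_{X/k},\OO)$ is not equivalent to $R\Gamma((X/k)_{\mathrm{inf}},\OO)$.
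\end{thm}

The idea is that, for algebras of finite type, classes of negative degree can persist arbitrarily far in the Hodge tower. We show this for Artinian algebras and then for integral curves. We then put infinitely many of these curves into one Noetherian ring.

\subsection{The Hodge tower}

For a simplicial $k$-algebra $A$, with $X=\Spec A$ and a presentation $P\to A$, we put
$$\Pi_n(A)=\Pi_n(A/k):=C^*(X_\pi,\OO/t^n)\simeq\Tot T_n(P^{(\bullet)}\to A).$$
The last equivalence follows from Lemma \ref{ldesc} and the end of the proof of Theorem \ref{tA}. This is a tower of $E_\s$-algebras, with $\Pi_1(A)=A$ and with limit $\Cinf(*_{X/k},\OO)$. Below, $\Sym^j$ is extended to non-connective modules as in \cite[\S 4.2]{Ra}. This extension preserves finite totalizations and filtered colimits, and commutes with base change.

\begin{lem}\label{lPi}
\begin{enumerate}
\item The fiber of $\Pi_{j+1}(A)\to\Pi_j(A)$ is $\Sym^j_A(\LL_{A/k}[-1])$. Hence $\Pi_n$ commutes with filtered colimits and with extensions of the field $k$.
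\item If $A$ is the quotient of a polynomial algebra by a possibly empty regular sequence, then $\pi_i\Pi_n(A)=0$ for $i>0$. If $A$ is discrete and of finite type, then $\Pi(A)$ is pro-coconnective.
\item The morphism $\Pi(A)\to\Pi(\pi_0A)$ is a pro-equivalence. So is $\Pi(Q\times_AQ)\to\Pi(Q)\times_{\Pi(A)}\Pi(Q)$, for a surjection $Q\to A$ of discrete algebras.
\item Let $R\to R'$ be a morphism of discrete algebras essentially of finite type, which are essentially smooth away from rational points $\fm$ and $\fm'$. Suppose that it induces an isomorphism of the completed local rings at these points. Then $\pi_i\Pi_n(R)\simeq\pi_i\Pi_n(R')$ for $i\geq 2$.
\end{enumerate}
\end{lem}

\textit{Proof.} Let $V=\Omega^1_{P/k}\otimes_PA$. The module $N^s=\LL_{A/P^{(s)}}[-1]$ is the fiber of $V^{\oplus(s+1)}\to\LL_{A/k}$, and $\Tot N^\bullet\simeq\LL_{A/k}[-1]$. Taking partial sums as coordinates on $V^{\oplus(s+1)}$ gives $N^s\simeq N^0\oplus V^{\oplus s}$, where each codegeneracy forgets one copy of $V$. The $s$-th normalized term of $\Sym^j(N^\bullet)$ is therefore the sum of the modules
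$$\Sym^{j_0}(N^0)\otimes\Sym^{j_1}(V)\otimes\dots\otimes\Sym^{j_s}(V)$$
with $j_0+\dots+j_s=j$ and $j_1,\dots,j_s\geq 1$. It vanishes for $s>j$. With \eqref{egr} this proves (1). It also shows that $\Pi_n$ is the partial totalization $\Tot_{n-1}$ of $T_n(P^{(\bullet)}\to A)$.

Let $Z_n^\bullet$ be any tower of cosimplicial complexes with $\Tot Z_n\simeq\Tot_{n-1}Z_n$. The morphism $\Tot Z_m\to\Tot Z_n$ factors through the finite limit $\Tot_{n-1}Z_m$. So if every tower $Z^s$ is negligible (resp.\ pro-coconnective), then so is $\Tot Z$. Now (3) follows from Proposition \ref{ptow}, and the second part of (2) from Proposition \ref{pAR}. In the first part of (2) the modules $N^s$ are flat, so $T_n(P^{(\bullet)}\to A)$ is a cosimplicial discrete ring.

For (4), the symmetric powers of $\LL_{R/k}[-1]$ are coconnective on the smooth locus. Their homotopy modules in degrees $\geq 1$ are thus $\fm$-power torsion, and likewise for $R'$. These modules agree for $R$ and $R'$, because $R_\fm\to R'_{\fm'}$ is essentially \'etale with trivial residue field extension. By (1), the cofiber of $\Pi_n(R)\to\Pi_n(R')$ has no homotopy in degrees $\geq 2$. \hfill $\Box$

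\begin{df}
A family $(A_\lambda)$ of simplicial $k$-algebras is \emph{$i$-persistent} if there is an $m$ such that, for every $n\geq m$, the map $\pi_i\Pi_n(A_\lambda)\to\pi_i\Pi_m(A_\lambda)$ is non-zero for some $\lambda$.
\end{df}

\subsection{Artinian algebras}

By an \emph{Artinian algebra} we mean a finite-dimensional discrete local $k$-algebra with residue field $k$. For such a $B$, let $B^{[n]}$ be the image of $\pi_0\Pi_n(B)\to B$. The next lemma iterates the construction by which Gabber kills K\"ahler differentials, as explained in \cite[\S 2]{MS}. Related non-Noetherian examples in characteristic zero appear in \cite{QB}.

\begin{lem}\label{lconst}
For every Artinian algebra $B$ and every $n\geq 1$, there is an injection of Artinian algebras $B\to B'$ with image in $B'^{[n]}$.
\end{lem}

\textit{Proof.} Let $M\geq 2$. We first find an Artinian quotient $E$ of a polynomial algebra, and a polynomial $h$, such that in $E$ we have $h^M=0$, $h^{M-1}\neq 0$, and all partial derivatives of $h$ vanish. In characteristic $p$, take $E=k[y]/(y^{pM})$ and $h=y^p$. In characteristic zero, let
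$$f=u^2v^2+u^5+v^5,\qquad E_0=k[u,v]/\big((\partial_uf,\partial_vf)+(u,v)^6\big).$$
Then $f^2=0$ in $E_0$. Consider the linear form on $k[u,v]$ with value $5$ on $u^2v^2$, value $-2$ on $u^5$ and $v^5$, and value $0$ on all other monomials. It factors through $E_0$ and sends $f$ to $1$, so $f\neq 0$ in $E_0$. Take $E=E_0^{\otimes(M-1)}$, and let $h$ be the sum of the $M-1$ copies of $f$.

Let $x\in B$ satisfy $x^M=0\neq x^{M-1}$. The ring $k[x]/(x^M)$ is self-injective, so its embedding $x\mapsto h$ in $E$ splits as a map of modules. Hence $B$ injects in the Artinian algebra $\pi_0(B\otimes_{k[x]/(x^M)}E)$. We repeat this for each element of a basis of the maximal ideal of $B$. We obtain an injection $B\to B_1$ under which each basis element has the form $h(y)$, where $y=(y_a)$ is a tuple in $B_1$ and $\partial_ah(y)=0$ for all $a$.

We now argue by induction on $n$, the case $n=1$ being trivial. Embed $B_1$ in an Artinian algebra $B'$, with image in $B'^{[n]}$. Consider the multiplicative spectral sequence of the filtered algebra $C^*(X_\pi,L^\bullet)$, for $X=\Spec B'$. Its $n$-th page, in filtration degree $0$ and homotopical degree $0$, is the subalgebra $B'^{[n]}$. The differential $d_n$ is a $k$-linear derivation on it, with kernel $B'^{[n+1]}$. As
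$$d_n(h(y))=\sum_a\partial_ah(y)\,d_n(y_a)=0,$$
the image of $B$ lies in $B'^{[n+1]}$. \hfill $\Box$

\begin{prop}\label{part}
For every $i\geq 1$ there is a countable $i$-persistent family of Artinian algebras.
\end{prop}

\textit{Proof.} Fix $n\geq 2$. Let $P$ be the polynomial algebra on the entries $x_{ab}$ of an $n\times n$ matrix. Let $r_a=\prod_bx_{ab}$ and $c_b=\prod_ax_{ab}$ be the products of the rows and of the columns, so that
$$w:=r_1\cdots r_n=c_1\cdots c_n.$$
Let $W=k[\rho_1,\dots,\rho_n,\gamma_1,\dots,\gamma_n]$ map to $P$ by $\rho_a\mapsto r_a$ and $\gamma_b\mapsto c_b$, and let $\fn\subset W$ be the ideal of the variables. Put $K=P\otimes_Wk$. By base change, $T_n(P\to K)\simeq P\otimes_WW/\fn^n$. The element $\rho_1\cdots\rho_n-\gamma_1\cdots\gamma_n$ of $\fn^n$ maps to zero in $P$, and so defines a class in
$$\pi_1T_n(P\to K)=\ker(\pi_0(P\otimes_W\fn^n)\to P).$$
Compute $K$ by the Koszul complex, with generators $e_a$ and $e'_b$ of boundaries $r_a$ and $c_b$. The image of our class in $\pi_1K$ is represented by
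$$z=u_1-u'_1,\qquad\text{where } u_a=(w/r_a)e_a,\quad u'_b=(w/c_b)e'_b.$$

The class of $z$ stays non-zero over $\overline{P}=P/(x_{ab}^2)$. Indeed, consider the part of the Koszul complex in the multidegree of $w$, which is the same over $P$ and over $\overline{P}$. In degree $1$ it has the basis $(u_a,u'_b)$. As every row meets every column, in degree $2$ it only involves pairs of rows and pairs of columns. The boundaries are thus spanned by the differences $u_a-u_{a'}$ and $u'_b-u'_{b'}$, and $z$ is not a boundary.

Choose $\overline{P}\to B$ as in Lemma \ref{lconst}, with image in $B^{[n]}$, and put $K_n=B\otimes_Wk$. As $\overline{P}$ is self-injective, it is a direct summand of the $\overline{P}$-module $B$. So $z$ is non-zero in $\pi_1K_n$.

We claim that $z$ lifts to $\pi_1\Pi_n(K_n)$. Let $Q\to K_n$ be a presentation. The $x_{ab}$ lift to $\pi_0\Pi_n(B)$, and hence to $\pi_0\Pi_n(K_n)$. As $P$ is polynomial, these lifts define a morphism of cosimplicial surjections, with constant source,
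$$(P\to K)\longrightarrow(T_n(Q^{(\bullet)}\to K_n)\to K_n).$$
The ring $T_n(Q^{(\bullet)}\to K_n)$ carries the filtration $F^j/F^n$, whose degree zero quotient is $K_n$ and whose $n$-th step is zero. The adjunction of \S 1.1 therefore gives a morphism $T_n(P\to K)\to T_n(Q^{(\bullet)}\to K_n)$ over $K\to K_n$. Totalizing proves the claim.

Let $\widetilde{A}_n=K_n^{\otimes_ki}$. The product of the $i$ copies of $z$ is a non-zero element of $\pi_i\widetilde{A}_n$, and it lifts to $\pi_i\Pi_n(\widetilde{A}_n)$. The algebra $A_n=\pi_0\widetilde{A}_n$ is Artinian. In particular $\widetilde{A}_n$ is augmented, and so is a retract of $\widetilde{A}=\bigotimes_{n\geq 2}\widetilde{A}_n$. By Lemma \ref{lPi}(3), there is an $m$ such that the kernel of $\pi_i\Pi_m(\widetilde{A})\to\pi_i\Pi_m(\pi_0\widetilde{A})$ maps to zero in $\pi_i\widetilde{A}$. The same $m$ works for all the retracts $\widetilde{A}_n$. Hence $\pi_i\Pi_n(A_n)\to\pi_i\Pi_m(A_n)$ is non-zero for all $n\geq\max(m,2)$, and the family $(A_n)$ is $i$-persistent. \hfill $\Box$

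\subsection{Curves}

We call \emph{pinched line} a subalgebra $R\subset k[u]$ of finite codimension which is smooth away from one rational point $\fm$. It is geometrically integral and of finite type.

\begin{prop}\label{pcurve}
For every $i\geq 2$ there is a countable $i$-persistent family of pinched lines.
\end{prop}

\textit{Proof.} We first attach curves to an Artinian algebra $A$. Choose surjections
$$Q=k[y_1,\dots,y_d]\longrightarrow\overline{Q}=Q/(y_1^M,\dots,y_d^M)\longrightarrow A,$$
with $d,M\geq 2$. Put $e=dM$ and $a_s=e^{d+1}+e^s$ for $1\leq s\leq d$. Suppose that $\alpha,\beta\in\mathbb{N}^d$ satisfy $\sum a_s\alpha_s=\sum a_s\beta_s$, and that $\alpha_s<M$ for all $s$. Then $\sum\alpha_se^s<e^{d+1}$, which forces $\sum\beta_s\leq\sum\alpha_s<e$. Comparing expansions in base $e$ gives $\alpha=\beta$. Divide the $a_s$ by their greatest common divisor, and let $C=k[u^{a_1},\dots,u^{a_d}]\subset k[u]$. We have just shown that the binomial relations of $C$ vanish in $\overline{Q}$. So we have surjections $Q\to C\to\overline{Q}\to A$.

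The subalgebra $C\times_AC$ of $k[u]\times k[u]$ contains $u^N(k[u]\times k[u])$ for large $N$. Let
$$R=\{g\in k[u]\ :\ (g(u),g(u+1))\in C\times_AC\}.$$
It contains $(u(u-1))^Nk[u]$. By the Chinese remainder theorem, $R\to C\times_AC$ induces an isomorphism on the quotients by these two ideals, for all large $N$. These quotients are Artinian. Thus $R$ is a pinched line, and Lemma \ref{lPi}(4) gives
\begin{equation}\label{epinch}
\pi_i\Pi_n(R)\simeq\pi_i\Pi_n(C\times_AC).
\end{equation}

By Lemma \ref{lPi}(2), there is a natural map
$$\delta:\pi_i\Pi_n(Q\times_AQ)\to\pi_i\big(\Pi_n(Q)\times_{\Pi_n(A)}\Pi_n(Q)\big)\simeq\pi_{i+1}\Pi_n(A).$$
The same map exists with $\overline{Q}$ in place of $Q$. So $\delta$ factors through $\pi_i\Pi_n(\overline{Q}\times_A\overline{Q})$, and hence through $\pi_i\Pi_n(C\times_AC)$.

Now let $(A_\lambda)$ be a countable $(i+1)$-persistent family of Artinian algebras, with its integer $m$, and form $Q_\lambda$, $C_\lambda$ and $R_\lambda$ as above. Each $Q_\lambda\to A_\lambda$ is a retract of the surjection $\bigotimes Q_\lambda\to\bigotimes A_\lambda$. For the latter, $\delta$ is a pro-isomorphism by Lemma \ref{lPi}(3). So, given $l\geq m$, there is an $n\geq l$, \emph{independent of $\lambda$}, such that the image of $\pi_{i+1}\Pi_n(A_\lambda)$ in $\pi_{i+1}\Pi_l(A_\lambda)$ is contained in the image of $\delta$. By persistence, there are a $\lambda$ and a class $\xi\in\pi_i\Pi_l(Q_\lambda\times_{A_\lambda}Q_\lambda)$ such that $\delta(\xi)$ has non-zero image at level $m$. The image of $\xi$ in $\pi_i\Pi_l(C_\lambda\times_{A_\lambda}C_\lambda)$ then has non-zero image at level $m$ too. By \eqref{epinch}, the family $(R_\lambda)$ is $i$-persistent. \hfill $\Box$

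\medskip

\textit{Proof of Theorem \ref{tC}.} Taking the union of the families of Proposition \ref{pcurve}, we get a family of pinched lines $(R_\lambda,\fm_\lambda)$ which is $i$-persistent for every $i\geq 2$. Let $A$ be the localization of $\bigotimes_\lambda R_\lambda$ at the complement of the union of the prime ideals generated by the $\fm_\lambda$. We use a theorem of Hochster \cite[Prop.~1]{Ho}, which applies to any family of geometrically integral algebras of finite type with non-zero rational maximal ideals. It states that $A$ is a Noetherian domain whose maximal ideals are the $\fm_\lambda A$. The corresponding local rings are
$$A_\lambda=(k_\lambda\otimes_kR_\lambda)_{\fm_\lambda},$$
where $k_\lambda$ is the fraction field of $\bigotimes_{\mu\neq\lambda}R_\mu$. In particular $A$ has dimension one.

Fix $i\geq 2$, and consider the towers $G_n=\pi_i\Pi_n(A/k)$ and $G_n^\lambda=\pi_i\Pi_n(R_\lambda/k)$. By Lemma \ref{lPi}(1) and (4), we have morphisms
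$$G_n^\lambda\longrightarrow G_n\longrightarrow\pi_i\Pi_n(A_\mu/k_\mu)\simeq k_\mu\otimes_kG_n^\mu.$$
For $\lambda=\mu$ the composite is the natural inclusion. As $\Pi_n(k_\mu/k_\mu)=k_\mu$, the second arrow kills every class that comes from a subalgebra of $A$ contained in $k_\mu$. So the composite is zero for $\lambda\neq\mu$. Moreover, every class in $G_n$ comes from a finitely generated subalgebra of $A$, and such a subalgebra lies in $k_\mu$ for almost all $\mu$. We thus obtain morphisms of towers
$$\bigoplus_\lambda G^\lambda\longrightarrow G\longrightarrow\bigoplus_\lambda k_\lambda\otimes_kG^\lambda.$$
Choosing $k$-linear retractions $k_\lambda\to k$, we see that $\bigoplus G^\lambda$ is a retract of $G$.

Each $G^\lambda$ is pro-zero by Lemma \ref{lPi}(2). Hence $\lim^0$ and $\lim^1$ vanish on $\prod G^\lambda$, and
$${\lim_n}^1\bigoplus_\lambda G_n^\lambda\simeq{\lim_n}^0\Big(\prod_\lambda G_n^\lambda\Big/\bigoplus_\lambda G_n^\lambda\Big).$$
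By persistence there are an integer $m$ and classes $\xi_l\in G_l^{\lambda(l)}$, for $l\geq m$, with non-zero images in $G_m^{\lambda(l)}$. As each $G^\lambda$ is pro-zero, the indices $\lambda(l)$ can be chosen pairwise distinct. For $n\geq m$, the images of the $\xi_l$ with $l\geq n$ define an element of $\prod G_n^\lambda/\bigoplus G_n^\lambda$. These elements are compatible, and the one at level $m$ is non-zero. Therefore $\lim^1G\neq 0$. The Milnor exact sequence embeds this group in $\pi_{i-1}\Cinf(*_{X/k},\OO)$. \hfill $\Box$

\medskip

The regular locus of the ring $A$ is not open, and the construction uses infinitely many closed points. It does not show that the condition on formal fibers in Theorem \ref{tB} is needed, nor the condition on the base. We have not been able to decide these two points.

\begin{quest}
Does Theorem \ref{tB} hold for every local homomorphism of Noetherian local rings? Does it hold for a quasi-excellent scheme over an arbitrary Noetherian ring?
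\end{quest}

\end{document}
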